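\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dual}[2]{\langle #1 \:|\: #2\rangle}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ps}{\operatorname{ps}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\SQ}{\mathit{SQ}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remarks}
\newtheorem{exa}[equation]{Example}

\begin{document}

\title[Steenrod Squares of Schubert Classes]{A Short Proof of Lenart's Formula for Steenrod Squares of Schubert Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Steenrod squares on the cohomology of a Grassmannian have integral lifts, whose matrix entries in the Schubert basis are indexed by skew diagrams. A theorem of Lenart describes how an entry changes when its diagram is translated. We derive this theorem directly from the bialternant formula for Schur functions. The entry is written as a constant term in which the empty rows of the diagram can be ignored, and a translation then rescales the rows of a determinant. The argument applies to all Landweber-Novikov operations. It also proves a corrected form of Lenart's conjecture on diagrams with two connected components.
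\end{abstract}

\maketitle

\section{Introduction}

The cells of a complex Grassmannian all have even dimension, so its cohomology groups say nothing about how they are attached to one another. The {\em Steenrod operations} detect some of the attaching maps, and this is a reason to compute them in the basis of {\em Schubert classes}. The problem is a combinatorial one: Schubert classes are represented by Schur functions, and the Steenrod squares lift to operators on symmetric functions over the integers, which were studied by Wood \cite{wood}.

Lenart \cite{lenart} investigated the coefficient $a_{\lambda\mu}$ of $s_\mu$ in the image of $s_\lambda$ under these lifts. His main theorem, in \S5 of that paper, expresses $a_{\lambda\mu}$ as a principal specialization of a symmetric function. The function depends only on the shape of $\mu/\lambda$, and the specialization only on its position. His proof starts from a border strip rule for the operators $\sum_i x_i^{k+1}\partial_i$ and a recurrence due to Wood. It proceeds by induction on $|\mu|-|\lambda|$, lifting the recurrence to an identity of non-homogeneous symmetric functions, which is checked degree by degree with the help of two lemmas on Hammond operators. We are not aware of another proof. Among later works, Duan and Zhao \cite{duazha} compute Steenrod operations mod $p$ on arbitrary flag manifolds by means of Bott-Samelson resolutions, and Kuhn and Lloyd \cite{kuhllo} apply the border strip rule to Morava $K$-theory.

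In this paper we prove Lenart's theorem, over the integers and for all skew diagrams, using only the bialternant formula and the basic properties of the standard pairing. No border strips, recurrences or commutation relations are needed. Our first step, a change of variables in the bialternant formula, is classical. It appears in Lascoux's computation of the Chern classes of a tensor product (see \cite{lascoux} and \cite[I.3, Example 10]{mac}), and Bachmann and Yu \cite{bacyu} have recently used it for substitutions of power series. The quotient of Vandermonde products which it produces is governed by the {\em Grunsky coefficients}, whose role in the action of the Virasoro group is well known (see \cite[\S2.3]{alex}). What we add is the observation that, once this quotient is suitably normalized, the variables belonging to empty rows of $\mu/\lambda$ drop out.

In \S2, we recall the operators and the facts about symmetric functions that we use. In \S3, we prove the theorem. In \S4, which is not needed for the proof, we apply the same method to the other Landweber-Novikov operations and to the conjecture at the end of \cite[\S5]{lenart}. All references to \cite{lenart} are to its arXiv version.

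\section{Background on Symmetric Functions and Steenrod Squares}

We refer to \cite[I.2--I.4]{mac} for the standard facts in this section. Let $\Sym$ be the ring of symmetric functions in $x_1,x_2,\ldots$ over $\bQ$, and $\widehat{\Sym}$ its completion with respect to degree. The Schur functions $s_\lambda$ are orthonormal for the standard pairing $\dual{\cdot}{\cdot}$, which is still defined when one argument lies in $\widehat{\Sym}$. The {\em Hammond operator} $f^\perp$ is the adjoint of multiplication by $f$. The involution $\omega$ is a ring automorphism and an isometry, with $\omega s_\lambda=s_{\lambda'}$ and $\omega p_k=(-1)^{k-1}p_k$. It interchanges the series
\[E:=\prod_i(1+x_i)\qquad\mbox{and}\qquad H:=\prod_i(1-x_i)^{-1}\,.\]

Let $\varDelta:=\prod_{1\le i<j\le n}(x_i-x_j)$. For $n\ge l(\lambda)$, the {\em bialternant formula} reads
\begin{equation}\label{bialt}
\varDelta\cdot s_\lambda(x_1,\ldots,x_n)=\det\left(x_i^{\lambda_j+n-j}\right)_{1\le i,j\le n}\,.
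\end{equation}
Consequently, for $f$ in $\widehat{\Sym}$ and $n\ge l(\mu)$, we have
\begin{equation}\label{coef}
\dual{f}{s_\mu}=\mbox{the coefficient of }\,\prod_{i=1}^n x_i^{\mu_i+n-i}\,\mbox{ in }\,\varDelta\cdot f(x_1,\ldots,x_n)\,.
\end{equation}

For an integer $c$, the {\em principal specialization} $\ps_c^1$ is the algebra map from $\Sym$ to $\bQ$ which sends every $p_k$ to $c$. For $c\ge 0$, it sets $c$ variables equal to $1$ and the others equal to $0$. Since $H^c=\exp(c\sum_k p_k/k)=\sum_\nu c^{l(\nu)}p_\nu/z_\nu$, and the $p_\nu$ are orthogonal with $\dual{p_\nu}{p_\nu}=z_\nu$, we have
\begin{equation}\label{ps}
\ps_c^1(f)=\dual{H^c}{f}\,.
\end{equation}

The {\em integral Steenrod squares} of \cite{wood} and \cite{lenart} are the operators
\[\SQ^n:=\frac{1}{n!}\sum_{i_1,\ldots,i_n}x_{i_1}^2\ldots x_{i_n}^2\,\partial_{i_1}\ldots\partial_{i_n}\,.\]
The mod 2 reduction of $\SQ^n$ gives the action of $Sq^{2n}$ on the cohomology of Grassmannians, although we will not need this fact. Let $\SQ:=\sum_{n\ge 0}\SQ^n$ and $\cals:=\sum_{n\ge 0}(-1)^n\SQ^n$. By Taylor's formula, these are the substitutions
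\[\SQ\,f=f(x_1+x_1^2,\,x_2+x_2^2,\ldots)\,,\qquad \cals f=f(x_1-x_1^2,\,x_2-x_2^2,\ldots)\,.\]
As $\SQ^n$ annihilates functions of degree less than $n$, the truncated sum $\cals^m:=\sum_{n=0}^m(-1)^n\SQ^n$ agrees with $\cals$ in degree $m$. Moreover,
\begin{equation}\label{omega}
\omega\circ\SQ=\cals\circ\omega\,,
\end{equation}
because both sides are algebra maps which send $p_k$ to $\sum_j(-1)^{k+j-1}\binom{k}{j}p_{k+j}$. The coefficients to be computed are
\[a_{\lambda\mu}:=\dual{\SQ\,s_\lambda}{s_\mu}=\dual{\SQ^{|\mu|-|\lambda|}\,s_\lambda}{s_\mu}\,,\qquad\lambda\subseteq\mu\,.\]

\section{Steenrod Squares in the Schubert Basis}

We regard a skew diagram $\mu/\lambda$ as the set of boxes $(i,j)$ with $\lambda_i<j\le\mu_i$; it need not be connected. The {\em content} of the box $b=(i,j)$ is $c(b):=j-i$. Let
\[u_i:=\lambda_i-i+1\,,\qquad v_i:=\mu_i-i+1\,,\qquad I:=\{i\::\:\lambda_i<\mu_i\}\,.\]
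The sequences $u_i$ and $v_i$ are strictly decreasing. The set $I$ indexes the non-empty rows of $\mu/\lambda$, and the boxes in row $i\in I$ have contents $u_i,u_i+1,\ldots,v_i-1$. We will use the power series
\[K(s,t):=\frac{(1+s)(1+t)}{1+s+t}\,,\qquad\mbox{which satisfies}\quad K(s,0)=K(0,t)=1\,.\]
All expressions below are expanded as power series in the $x_i$ multiplied by Laurent monomials, and $\CT$ denotes the constant term. We write $g(x_I)$ for the result of setting $x_i=0$ in $g$ for all $i\notin I$. Empty products and determinants are equal to $1$.

\begin{lem}\label{ct}
For all $\lambda\subseteq\mu$ and all $g$ in $\widehat{\Sym}$, we have
\[\dual{g\cdot\SQ\,s_\lambda}{s_\mu}=\CT\Bigg[\,g(x_I)\prod_{\substack{i,j\in I\\ i<j}}K(x_i,x_j)\;\det\Big(x_i^{u_j-v_i}(1+x_i)^{u_j}\Big)_{i,j\in I}\Bigg]\,.\]
\end{lem}
\begin{proof}
Fix $n\ge l(\mu)$. The substitution $x_i\mapsto x_i+x_i^2$ multiplies $x_i-x_j$ by $1+x_i+x_j$, so it turns (\ref{bialt}) into
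\[\varDelta\cdot(\SQ\,s_\lambda)(x_1,\ldots,x_n)=\frac{\det\big((x_i+x_i^2)^{u_j+n-1}\big)_{1\le i,j\le n}}{\prod_{i<j}(1+x_i+x_j)}\,.\]
By (\ref{coef}), the required pairing is obtained by multiplying this by $g(x_1,\ldots,x_n)$, dividing row $i$ of the determinant by $x_i^{v_i+n-1}$, and taking the constant term. Now take the factor $(1+x_i)^{n-1}$ out of row $i$. Since $\prod_i(1+x_i)^{n-1}=\prod_{i<j}(1+x_i)(1+x_j)$, we obtain the stated formula with $\{1,\ldots,n\}$ in place of $I$.

It remains to see that an index $r$ with $u_r=v_r$ can be deleted from any index set without changing the constant term. Expand the determinant. The term of a permutation $w$ is a power series times $\prod_i x_i^{u_{w(i)}-v_i}$, so it contributes only if
\begin{equation}\label{ineq}
u_{w(i)}\le v_i\qquad\mbox{for all }i\,.
\end{equation}
For $i>r$, this gives $u_{w(i)}<v_r=u_r$, that is $w(i)>r$. Thus $w$ permutes the indices larger than $r$. For $i=r$, it gives $w(r)\ge r$, whence $w(r)=r$. We may therefore replace the determinant by its diagonal entry $(1+x_r)^{u_r}$ times the complementary minor. No negative power of $x_r$ is left, so we may set $x_r=0$. This turns $(1+x_r)^{u_r}$ and all factors $K$ involving $x_r$ into $1$, and removes $x_r$ from $g$.
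\end{proof}

We can now prove Lenart's theorem. In \cite{lenart}, the partitions $\pi=\pi(\lambda,\mu)$ and $\rho=\rho(\lambda,\mu)$ are the ones of least weight for which $\mu/\lambda$ is a translate of $\rho/\pi$, and $c=c(\lambda,\mu)$ is the content of the position to which the top left box of $\rho$ is moved. Minimality plays no role in the argument, so we do not assume it.

\begin{thm}\label{main}
Let $\lambda\subseteq\mu$ and $\pi\subseteq\rho$. Suppose that $\mu/\lambda$ is the image of $\rho/\pi$ under a translation which moves $(1,1)$ to a position of content $c$. Then
\[a_{\lambda\mu}=\dual{E^c\cdot\SQ\,s_\pi}{s_\rho}=\ps_c^1\left((\cals^{|\pi|}\,s_{\pi'})^\perp\,s_{\rho'}\right)\,.\]
\end{thm}
\begin{proof}
The translation matches the non-empty rows of the two diagrams, in order, and adds $c$ to every content. Give the same index to matching rows. The determinant in Lemma \ref{ct} for $\mu/\lambda$ then arises from the one for $\rho/\pi$ by adding $c$ to all $u_j$ and $v_i$. This multiplies row $i$ by $(1+x_i)^c$, and so multiplies the determinant by $E^c(x_I)$. Hence the Lemma gives the same constant term for $\mu/\lambda$ with $g=1$ as for $\rho/\pi$ with $g=E^c$, which proves the first equality. For the second, apply $\omega$ and use (\ref{omega}) and (\ref{ps}):
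\begin{align*}
\dual{E^c\cdot\SQ\,s_\pi}{s_\rho}&=\dual{H^c\cdot\cals\,s_{\pi'}}{s_{\rho'}}\\
&=\dual{H^c}{(\cals\,s_{\pi'})^\perp\,s_{\rho'}}=\ps_c^1\left((\cals^{|\pi|}\,s_{\pi'})^\perp\,s_{\rho'}\right)\,.\qedhere
\end{align*}
\end{proof}

\begin{rem}\hfill
\begin{enumerate}
\item The first half of the proof of Lemma \ref{ct} applies to any two partitions, if $n$ is large. If $\lambda_r>\mu_r$ for some $r$, then (\ref{ineq}) would force $w(i)>r$ for all $i\ge r$, which is impossible. So $\SQ\,s_\lambda$ involves only those $s_\mu$ with $\mu\supseteq\lambda$.
\item Lemma \ref{ct} also shows that $a_{\lambda\mu}$ depends only on the connected components of $\mu/\lambda$ and their contents, another result of \cite[\S5]{lenart}.
\end{enumerate}
\end{rem}

\begin{exa}
Let $\mu/\lambda$ consist of two non-adjacent boxes, of contents $c_1$ and $c_2$. By (\ref{ineq}), only the diagonal term of the determinant contributes. Hence $a_{\lambda\mu}$ is the coefficient of $x_1x_2$ in $K(x_1,x_2)(1+x_1)^{c_1}(1+x_2)^{c_2}$, namely $c_1c_2+1$, in agreement with \cite{lenart}. For instance, $(3,1,1)/(2,1)$ and $(3,2,1)/(2,2)$ are the same set of boxes, and both coefficients are $-3$. These two pairs differ in an empty row lying between the boxes, which illustrates why the Lemma has to remove interior rows as well as outer ones.
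\end{exa}

\section{Applications to Other Operations and to Disconnected Diagrams}

The proof in \S3 uses very little about the polynomial $t+t^2$. Let $\beta(t):=1+b_1t+b_2t^2+\ldots$, with indeterminate coefficients, and let $\varPhi$ be the substitution $x_i\mapsto x_i\,\beta(x_i)$. By Taylor's formula, the coefficient of $b_{\nu_1}b_{\nu_2}\ldots$ in $\varPhi$ is the Landweber-Novikov operation $D_\nu$ of \cite[\S2]{lenart}. The choice $\beta(t)=1+t^{p-1}$ gives a lift of the total reduced power at the prime $p$.

\begin{prop}
Under the hypotheses of Theorem \ref{main}, we have
\[\dual{\varPhi\,s_\lambda}{s_\mu}=\Big\langle\,\prod_i\beta(x_i)^c\cdot\varPhi\,s_\pi\:\Big|\:s_\rho\Big\rangle\,.\]
\end{prop}
\begin{proof}
The substitution multiplies $x_i-x_j$ by $Q(x_i,x_j)$, where
\[Q(s,t):=\frac{s\,\beta(s)-t\,\beta(t)}{s-t}\]
is a symmetric power series with $Q(s,0)=\beta(s)$. Hence $K(s,t):=\beta(s)\beta(t)/Q(s,t)$ again satisfies $K(s,0)=K(0,t)=1$. The proofs of Lemma \ref{ct} and of the first equality in Theorem \ref{main} now apply word for word, with $\beta(x_i)$ in place of $1+x_i$ and $Q(x_i,x_j)$ in place of $1+x_i+x_j$.
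\end{proof}

We return to the Steenrod squares and to the original series $K$. Setting $y_i:=x_i/(1+x_i)$, we have $K(x_i,x_j)=(1-y_iy_j)^{-1}$, so the interaction between different components of $\mu/\lambda$ is given by the Cauchy identity. To make this explicit, let $f^{\nu/\theta}$ be the number of standard tableaux of shape $\nu/\theta$, and define
\[P_{\nu/\theta}(m):=\frac{f^{\nu/\theta}}{|\nu/\theta|!}\prod_{b\in\nu/\theta}(m-c(b))\,.\]
We let $P_{\nu/\theta}:=0$ if $\theta\not\subseteq\nu$. The next Lemma is a variant of Lascoux's computation mentioned in \S1.

\begin{lem}\label{binom}
For every integer $m$, we have $\dual{E^m\cdot s_\theta(y)}{s_\nu}=P_{\nu/\theta}(m)$.
\end{lem}
\begin{proof}
Let $n\ge l(\theta),l(\nu)$, and let $u_j:=\theta_j-j+1$, $v_i:=\nu_i-i+1$. Since $y_i-y_j=(x_i-x_j)/((1+x_i)(1+x_j))$, formula (\ref{bialt}) gives
\[\varDelta\cdot E^m\cdot s_\theta(y)=\det\left(x_i^{u_j+n-1}(1+x_i)^{m-u_j}\right)\]
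in $n$ variables. By (\ref{coef}), the pairing equals $\det\big(\binom{m-u_j}{v_i-u_j}\big)$. This is a polynomial in $m$, so we may assume that $m$ is large, and write it as
\[\prod_{i=1}^n\frac{(m-u_i)!}{(m-v_i)!}\;\det\left(\frac{1}{(v_i-u_j)!}\right)\,,\]
where $1/k!=0$ for $k<0$. The last determinant vanishes unless $\theta\subseteq\nu$. In that case it equals $f^{\nu/\theta}/|\nu/\theta|!$ by Aitken's formula \cite[Corollary 7.16.3]{stanley}, and the product in front of it is $\prod_{b\in\nu/\theta}(m-c(b))$.
\end{proof}

\begin{prop}\label{two}
Suppose that $\mu/\lambda$ has two connected components. For $k=1,2$, let the $k$-th one be the image of $\rho_{(k)}/\pi_{(k)}$ under a translation which adds $c_k$ to all contents, and write
\[\big(\cals\,s_{\pi_{(k)}'}\big)^\perp\,s_{\rho_{(k)}'}=\sum_\nu\alpha_{k,\nu}\,s_{\nu'}\,.\]
Then
\[a_{\lambda\mu}=\sum_{\nu_{(1)},\,\nu_{(2)}}\alpha_{1,\nu_{(1)}}\,\alpha_{2,\nu_{(2)}}\sum_\theta P_{\nu_{(1)}/\theta}(c_1)\,P_{\nu_{(2)}/\theta}(c_2)\,.\]
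\end{prop}
\begin{proof}
Let $I_1$ and $I_2$ be the sets of rows of the two components, the first being the northeast one. For $j\in I_1$ and $i\in I_2$, we have $j<i$ and $\lambda_j\ge\mu_i$, whence $u_j>v_i$. By (\ref{ineq}), only permutations preserving $I_1$ and $I_2$ contribute in Lemma \ref{ct}, so the determinant may be replaced by the product of its two diagonal blocks. By the Cauchy identity \cite[I.4]{mac},
\[\prod_{j\in I_1,\,i\in I_2}K(x_j,x_i)=\sum_\theta s_\theta(y_{I_1})\,s_\theta(y_{I_2})\,.\]
For each $\theta$, the two sets of variables are now separated. We translate each block as in the proof of Theorem \ref{main}, and apply Lemma \ref{ct} to $\rho_{(k)}/\pi_{(k)}$ with $g=E^{c_k}s_\theta(y)$. This gives
\[a_{\lambda\mu}=\sum_\theta\,\prod_{k=1}^2\,\dual{E^{c_k}\cdot s_\theta(y)\cdot\SQ\,s_{\pi_{(k)}}}{s_{\rho_{(k)}}}\,.\]
By (\ref{omega}), we have $(\SQ\,s_{\pi_{(k)}})^\perp s_{\rho_{(k)}}=\sum_\nu\alpha_{k,\nu}\,s_\nu$. Lemma \ref{binom} therefore identifies the $k$-th factor with $\sum_\nu\alpha_{k,\nu}\,P_{\nu/\theta}(c_k)$.
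\end{proof}

Lenart conjectured this formula with $\prod_{b\in\nu/\theta}1/h(b)$ in place of $f^{\nu/\theta}/|\nu/\theta|!$, where $h(b)$ is the hooklength. The two numbers agree when $\theta$ is empty, but not in general, and the following example shows that the change is necessary.

\begin{exa}
Let $\lambda=(2,2)$ and $\mu=(4,4,1)$. We have $a_{\lambda\mu}=0$, because $\SQ^5$ vanishes in degree $4$. The components of $\mu/\lambda$ are a $2\times 2$ square with $c_1=2$ and a single box with $c_2=-2$. Proposition \ref{two} gives
\[a_{\lambda\mu}=P_{(2,2)}(2)\,P_{(1)}(-2)+P_{(2,2)/(1)}(2)=1\cdot(-2)+\frac{2}{3!}\cdot 6=0\,,\]
as it should. The conjectured formula has $1/4$ in place of $2/3!$, and gives $-1/2$.
\end{exa}

\end{document}
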